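\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Fm}{F_{\max}}

\begin{document}

\title{An optimal Wannier basis for unscreened Hartree-Fock calculations
of solids:\\ Error bounds, existence, and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hartree-Fock calculations in a Wannier basis attribute the downward shift
of the 3d bands to on-site Coulomb matrix elements. We bound the error of
this description for any bandwidth, any filling, and the untruncated
Coulomb interaction. The error is governed by the discarded exchange
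integrals, whose sum is least for the basis with the largest on-site
exchange energy. We prove that such a basis exists for every finite set of
bands, with no condition on gaps or topology. This includes the Wannier
functions of maximal Hubbard $U$. For isolated bands an optimal basis
either decays exponentially or has all moments of order above three
infinite, and the first case holds when the discarded exchange is small.
Optimal and maximally localized functions have been found numerically to
be almost identical, but this is not general. The latter can capture an
arbitrarily small fraction of the maximal $U$, and the former can have
infinite spread in a topologically trivial band.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Schnell, Czycholl, and Albers\cite{SCA1,SCA2} studied Fe, Co, Ni, and Cu
in the unscreened Hartree-Fock approximation (HFA). They expressed the
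Hamiltonian in the maximally localized Wannier functions of Marzari and
Vanderbilt (MV)\cite{MV97} and retained the on-site and a few intersite
Coulomb matrix elements. The occupied 3d bands came out about 20 eV below
their Hartree positions, and a model without hopping traced this shift to
the on-site integrals $U$ and $J$. The accuracy of the on-site
description, and the best basis for it, were left undetermined. We treat
both questions in five steps:
\begin{enumerate}
\item The on-site formula for the shift is extended to arbitrary hopping
and filling. Its error is bounded in terms of the sum $\Delta$ of the
discarded exchange integrals (Theorem 1).
\item A Wannier basis that minimizes $\Delta$ is shown to exist for any
finite set of bands, including the entangled bands of a metal (Theorem 2).
\item For isolated bands, a necessary and sufficient condition is given
for this basis to decay exponentially (Theorem 3).
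\item The condition is verified whenever $\Delta$ is small (Theorem 4).
\item Two examples show that the optimal basis and the MV basis can be
entirely different (Theorem 5).
\end{enumerate}
All results are analytical. No new band-structure calculation is reported.

The restriction of exchange to an atomic shell also underlies the LDA+$U$
method and its relation to hybrid functionals.\cite{LAZ95,Ivady14} The
idea of minimizing the exchange between different orbitals, or
equivalently maximizing their self-repulsion, is due to Edmiston and
Ruedenberg.\cite{ER63} Miyake and Aryasetiawan\cite{MA08} applied it to
crystals. Working on finite clusters, they found that the functions of
maximal $U$ are almost identical to the MV functions for the 3d metals and
SrVO$_3$. Similar orbitals appear in self-interaction-corrected and
Koopmans functionals.\cite{SS08,Nguyen18}

The rigorous literature concerns other criteria. Exponentially localized
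bases exist for isolated bands with vanishing Chern
numbers,\cite{Brouder07} and no basis of finite spread exists
otherwise.\cite{MPPT18} Panati and Pisante\cite{PP13} proved that MV
minimizers exist for isolated bands of a real Hamiltonian, and that in
three dimensions they decay exponentially for up to three bands. Their
proof starts from the fact that the spread controls a derivative of the
Bloch gauge. The Coulomb energy controls no derivative, and we are not
aware of any previous existence or decay theorem for its maximizers in an
infinite crystal.

Section~\ref{sec:bloch} fixes the notation, and Section~\ref{sec:fock}
estimates the Fock term. The variational equations are derived in
Section~\ref{sec:var}. Existence and localization are treated in
Sections~\ref{sec:exist} and \ref{sec:loc}. We compare with the atomic
limit in Section~\ref{sec:atomic} and with the MV functions in
Section~\ref{sec:mv}, and end with the limitations of the results.

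\section{\label{sec:bloch}Bloch functions and Wannier bases}

We set $e^2=1$ and consider one spin direction. Let $\Gamma$ be the
lattice, $\Omega$ a parallelepiped unit cell, and $\fh=L^2(\Omega)$. The
Brillouin torus $B$ carries the measure $dk$ of total mass one. For
$f\in L^2(\mathbb{R}^3)$ we write $f[R]\in\fh$ for the function
$x\mapsto f(x+R)$, and
\begin{equation}
 \hat f(k)=\sum_{R\in\Gamma}e^{-ik\cdot R}f[R],\quad
 f[R]=\int dk\,e^{ik\cdot R}\hat f(k).
\end{equation}
The retained bands are given by a measurable family of rank-$J$ projectors
$P(k)$ on $\fh$. The truncated Hilbert space $\cH$ consists of all $f$
with $\hat f(k)\in\Ran P(k)$, and $P$ projects onto $\cH$.

Our one standing assumption is bounded kinetic energy: each unit vector in
$\Ran P(k)$ is the restriction of a locally $H^1$ Bloch wave and has
$H^1(\Omega)$ norm at most $A$. This holds for any subspace taken from a
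bounded energy window of a Hartree or Kohn-Sham Hamiltonian. It implies
$\|f\|_{H^1}\le A\|f\|_2$ on $\cH$. The positive constants $C,c$ depend
only on the lattice, $J$, and $A$, while $C_W,c_W$ may also depend on the
bands and the basis under consideration.

A row of functions $w=(w_1,\dots,w_J)$ has as its Bloch transform a linear
map $W(k):\mathbb{C}^J\to\fh$. Likewise $Z$ is the transform of $z$. We
call $w$ \emph{admissible} if, for almost every $k$, $W(k)$ is a
contraction with range in $\Ran P(k)$. It generates a \emph{Wannier basis}
if $W(k)$ is also an isometry. Norms of such maps and of matrices are
Hilbert-Schmidt norms, and $\|\cdot\|_p$ is the $L^p$ norm in $r$ or $k$.

The indices $1,\dots,J$ are divided into fixed \emph{shells} $S$. One may
take a single shell of nine orbitals, a 3d shell and a 4sp shell, or one
shell for each orbital.

We need one interpolation estimate. If $f\in\cH$ and $E$ is a union of
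cells on each of which $\|f[R]\|\le b$, then
\begin{equation}\label{eq:vanish}
 \|f1_E\|_{12/5}^4\le C\,b^{2/3}\|f\|_2^{10/3}.
\end{equation}
Indeed, on each of these cells the H\"older and Sobolev inequalities give
$\int|f|^{12/5}\le C\|f[R]\|^{9/5}\|f[R]\|_{H^1}^{3/5}
\le Cb^{2/5}\|f[R]\|_{H^1}^2$. Sum over the cells and take the power
$5/3$.

\section{\label{sec:fock}Coulomb matrix elements and the unscreened Fock
term}

Let $D(f,g)=\iint\bar f(r)g(r')/|r-r'|$ and $D(f)=D(f,f)$. The on-site
exchange integrals are $J_{mn}=D(\bar w_mw_n)$, and $J_{nn}=U_{nn}$. Put
$\rho_{mn}=\bar w_mw_n$ if $m$ and $n$ belong to the same shell, and
$\rho_{mn}=0$ otherwise. The on-site exchange energy, without its usual
factor $-1/2$, is
\begin{align}\label{eq:F}
 F(w)&=\sum_{m,n}D(\rho_{mn})\nonumber\\
 &=\sum_S\iint\frac{\big|\sum_{n\in S}w_n(r)\bar w_n(r')\big|^2}{|r-r'|}.
\end{align}
A constant unitary mixing within the shells leaves $F$ unchanged. With one
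orbital per shell, $F=\sum_nU_{nn}$ is the Edmiston-Ruedenberg functional.
By the Hardy-Littlewood-Sobolev inequality,\cite{LL01}
$F(w)\le C\|w\|_{12/5}^4$, and $F$ is Lipschitz on bounded subsets of
$L^{12/5}$.

For a density matrix $0\le\gamma\le P$, the HFA Hamiltonian is the Hartree
Hamiltonian of the same density minus the Fock operator $K[\gamma]$. With
$v(q)=1/(2\pi^2q^2)$,
\begin{equation}\label{eq:K}
 \bra f,K[\gamma]f\ket=\int d^3q\,v(q)\,
 \bra e^{-iq\cdot r}f,\gamma\,e^{-iq\cdot r}f\ket .
\end{equation}
This is finite on $\cH$, since an integration by parts gives
$\|Pe^{-iq\cdot r}f\|_2\le C\|f\|_2/(1+|q|)$.

Fix a Wannier basis, and let $\Pi$ project onto the span of the $w_n$ with
$n\in S$. For $n\in S$ define
\begin{equation}
 \delta_n=\bra w_n,K[P-\Pi]w_n\ket,\qquad \Delta=\sum_{n=1}^J\delta_n .
\end{equation}
Thus $\delta_n$ sums the exchange integrals of $w_n$ with all basis
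functions in other shells or other cells.

To pass to reciprocal space, set
\begin{equation}
 M(k,q)=W(k-q)^\dagger e^{-iq\cdot x}W(k).
\end{equation}
Let $M_0(q)$ be the shell-diagonal part of $\int dk\,M(k,q)$. It equals
$\int e^{-iq\cdot r}\rho(r)\,d^3r$. Parseval's identity for the lattice
sum gives $F=\int d^3q\,v\|M_0\|^2$ and $\Delta=\int dk\,\Delta(k)$, where
\begin{equation}\label{eq:Delta}
 \Delta(k)=\int d^3q\,v(q)\,\|M(k,q)-M_0(q)\|^2 .
\end{equation}
The sum $F+\Delta=\int dk\int d^3q\,v\|M\|^2$ depends only on $P$. The
Fock operator of the filled bands and its on-site version are represented
by the matrices
\begin{equation}
 K(k)=\int d^3q\,vM^\dagger M,\quad
 \Lambda_0=\int d^3q\,vM_0^\dagger M_0 .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{(a) Let $0\le\gamma\le P$.
Choose the orbitals of $S$ to diagonalize $\gamma_S=\Pi\gamma\Pi$, with
occupations $\nu_m$. For $n\in S$ put}
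\begin{align*}
 \sigma_n&=\nu_nU_{nn}+\sum_{m\in S,\,m\ne n}\nu_mJ_{mn},\\
 \mu_n&=\sum_{m\in S}\nu_m(1-\nu_m)J_{mn}.
\end{align*}
\emph{Then}
\begin{equation}\label{eq:shift}
 -2\sqrt{\mu_n\delta_n}\le\bra w_n,K[\gamma]w_n\ket-\sigma_n
 \le\delta_n+2\sqrt{\mu_n\delta_n}.
\end{equation}
\emph{For $\gamma=P$ the upper bound is an equality.}

\emph{(b) The ordered eigenvalues $\kappa_j(k)$ of $K(k)$ and $\kappa_j^0$
of $\Lambda_0$ satisfy}
\begin{equation}
 \int dk\sum_j\Big(\sqrt{\kappa_j(k)}-\sqrt{\kappa_j^0}\Big)^2\le\Delta .
\end{equation}

\emph{Proof.} Put $Q=P-\Pi$ and $f=e^{-iq\cdot r}w_n$. Then
\[
 \bra f,(\gamma-\gamma_S)f\ket
 =2\re\bra Q\gamma\Pi f,Qf\ket+\bra Qf,\gamma Qf\ket .
\]
The last term lies between $0$ and $\|Qf\|^2$. Moreover
$\Pi\gamma Q\gamma\Pi=\Pi\gamma^2\Pi-\gamma_S^2\le\gamma_S-\gamma_S^2$.
Integrate against $v(q)$ and apply the Cauchy-Schwarz inequality. Since
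$\sigma_n$ and $\mu_n$ are the expectation values of $K[\gamma_S]$ and
$K[\gamma_S-\gamma_S^2]$ in $w_n$, this gives (\ref{eq:shift}). For
$\gamma=P$ we have $\mu_n=0$, and equality is the definition of
$\delta_n$.

For (b), regard $M(k,\cdot)$ and $M_0$ as maps from $\mathbb{C}^J$ to
$L^2(v\,d^3q;\mathbb{C}^J)$. Their singular values are
$\sqrt{\kappa_j(k)}$ and $\sqrt{\kappa_j^0}$. By Mirsky's
inequality,\cite{Mirsky60} the squared differences of ordered singular
values sum to at most the squared Hilbert-Schmidt distance, which is
$\Delta(k)$. $\square$

\medskip
The quantity $\sigma_n$ is the shift derived in Sec.~VI of
Ref.~\onlinecite{SCA2} for zero bandwidth. Equation (\ref{eq:shift})
applies at any bandwidth, and in particular to every self-consistent
solution. For a full shell, the omitted terms can only increase the shift.
For example, the $5\times5$ block of $J_{mn}$ in Table II of
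Ref.~\onlinecite{SCA2} sums to 128.65 eV. A full 3d shell of one spin in
Fe therefore has a mean exchange shift of at least 25.7 eV. This shift is
measured from the Hartree operator of the same density, not from the Fermi
level.

When all occupations are $0$ or $1$, the total error is at most $\Delta$,
and it equals $\Delta$ for filled bands. Since $F+\Delta$ is fixed, the
best basis is one that maximizes $F$. We call such a basis \emph{optimal},
and write $\Fm$ for the supremum of $F$ over Wannier bases.

\section{\label{sec:var}Variation of the on-site exchange energy}

For admissible $w$ define
\begin{equation}
 V(r)=\int d^3r'\,\frac{\rho(r')}{|r-r'|},\qquad G=wV .
\end{equation}
The matrix $V(r)$ is positive semidefinite, and $\bra G,w\ket=F(w)$. For
every $\ell>0$,
\begin{align}
 V(r)&\ge\frac{1}{|r|+\ell}\int_{|r'|<\ell}d^3r'\,\rho(r'),
 \label{eq:Vlow}\\
 \|V(r)\|&\le\frac{C}{1+|r|}+C\|w\|_{L^2(|r'|\ge|r|/2)}.\label{eq:Vup}
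\end{align}
To obtain (\ref{eq:Vup}), split the integral at $|r-r'|=|r|/2$ and use
Hardy's inequality $\|w/|r-\cdot|\,\|_2\le2\|\nabla w\|_2$ on the inner
part. For $|r|\le1$, use it on the whole integral.

Let $z\in\cH^J$, and let $\rho'$ be the change of $\rho$ under $w\to w+z$.
Then
$F(w+z)=F(w)+\sum[2\re D(\rho_{mn},\rho'_{mn})+D(\rho'_{mn})]$.
Dropping the nonnegative terms $D(\rho'_{mn})$ gives
\begin{equation}\label{eq:convex}
 F(w+z)\ge F(w)+4\re\bra G,z\ket+2\bra z,zV\ket .
\end{equation}

Put $Y(k)=P(k)\hat G(k)$, and let $\lambda(k)$ be its smallest singular
value. Write $Y=W'|Y|$, where $W'(k)$ is a measurably chosen isometry onto
$\Ran P(k)$. This polar factor maximizes $\re\Tr Y^\dagger W'$ among
contractions. By (\ref{eq:convex}), replacing $W$ by $W'$ does not
decrease $F$. (Polar factors are used in this way for molecules in
Ref.~\onlinecite{Subotnik04}.) Hence $\Fm$ is also the supremum over all
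admissible rows.

If $W$ is an optimal basis, it must itself maximize $\re\Tr Y^\dagger W$,
so that
\begin{equation}\label{eq:EL}
 Y=W\Lambda,\qquad\Lambda=|Y|\ge0 .
\end{equation}
The Hermiticity of $\Lambda=W^\dagger Y$ is the localization condition of
Ref.~\onlinecite{ER63}. For any other basis $W+Z$ we have
$Z^\dagger Z=-W^\dagger Z-Z^\dagger W$, and therefore
\begin{equation}\label{eq:ident}
 -2\re\bra G,z\ket=\int dk\,\Tr Z\Lambda Z^\dagger .
\end{equation}
By (\ref{eq:convex}) and optimality, this is at least $\bra z,zV\ket$.

Now take a bounded real function $\phi(k)$, a measurable field of unit
vectors $e(k)\in\mathbb{C}^J$, and
$Z=(e^{i\epsilon\phi}-1)Wee^\dagger$. Dividing by $\epsilon^2$ and letting
$\epsilon\to0$, we find the stability condition
\begin{equation}\label{eq:stab}
 \bra z,zV\ket\le\int dk\,\phi^2\,e^\dagger\Lambda e
 \quad\text{for } Z=i\phi Wee^\dagger .
\end{equation}

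We also need a uniform estimate on $\hat G$. If $W$ and $W'$ are
contractions and $\|w\|_4,\|w'\|_4\le C$, then
\begin{equation}\label{eq:holder}
 \sup_k\|\hat G(k)-\hat G'(k)\|\le C\|W-W'\|_2^{1/3}.
\end{equation}
To see this, use the Fourier representation of $V$ to write
\begin{equation}\label{eq:Ghat}
 \hat G(k)=\int d^3q\,v(q)\,e^{iq\cdot x}W(k-q)M_0(q).
\end{equation}
The Fourier transform $M_0$ of $\rho$ is bounded in $L^\infty$ and in
$L^2$, so $\hat G$ is bounded. We may thus assume
$\epsilon=\|W-W'\|_2<1$. The regions $|q|<s$ and $|q|>1/s$ contribute at
most $Cs$ and $Cs^{1/2}$. In between, $\|M_0-M_0'\|\le C\epsilon$ and the
periodicity of $W-W'$ bound the difference by $C\epsilon/s$. The choice
$s=\epsilon^{2/3}$ proves (\ref{eq:holder}).

The shifted map $W(\cdot+h)$ is the transform of the row with cells
$e^{-ih\cdot R}w[R]$. This row has the same $\rho$ and $V$ as $w$, so it
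produces $\hat G(\cdot+h)$. Hence (\ref{eq:holder}) shows that $\hat G$ is
continuous, even when $W$ is not.

\section{\label{sec:exist}Existence of optimal Wannier functions}

\noindent\textbf{Theorem 2.} \emph{For every family $P(k)$ as in
Section~\ref{sec:bloch} and every division into shells, an optimal Wannier
basis exists.}

\medskip
The difficulty is that a maximizing sequence may break into pieces that
move apart. As in the concentration-compactness method,\cite{Lions84} we
keep track of all the pieces. We do so on an enlarged lattice, and then
fold the pieces back into a single basis.

\subsection{Enlarged lattices}

Let $\bG\supset\Gamma$ be a countable abelian group with $\bG/\Gamma$
torsion free. Its characters $\omega$ form a compact group with normalized
Haar measure $d\omega$. Each character defines $k(\omega)\in B$ through
$\omega(R)=e^{ik\cdot R}$.

A \emph{generalized row} is a measurable family of contractions
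$W(\omega):\mathbb{C}^J\to\Ran P(k(\omega))$. Its coefficients are
$w[g]=\int d\omega\,\omega(g)W(\omega)$, and its \emph{profiles} are the
rows $w^g$ with $w^g[R]=w[g+R]$. The Bloch transform of $w^g$ is the
average of $\omega(g)W(\omega)$ at fixed $k$, so each profile is
admissible. Profiles in one coset of $\Gamma$ are translates of each
other. We set
\begin{equation}
 \bF(W)=\sum_{g\in\bG/\Gamma}F(w^g).
\end{equation}

Define $V$ and $G$ profile by profile, put
$\hat G(\omega)=\sum_g\bar\omega(g)G[g]$, and let scalar products include
a sum over cosets. Then (\ref{eq:convex}) holds for $\bF$. By Parseval's
identity, the derivation of (\ref{eq:EL})--(\ref{eq:stab}) applies to any
isometric maximizer of $\bF$, with $d\omega$ in place of $dk$.

Suppose first that $\bG/\Gamma$ is finitely generated, so that
$\bG=\Gamma\oplus\mathbb{Z}^d$ and $\omega=(k,\theta)$. For almost every
$\theta$, the row
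$w_\theta=\sum_{a\in\mathbb{Z}^d}e^{-i\theta\cdot a}w^a$ has transform
$W(\cdot,\theta)$ and is admissible. The $\theta$ average of its matrix
$\rho$ is $\sum_a\rho^a$. Jensen's inequality gives
\begin{equation}\label{eq:fold}
 \Fm\ge\int d\theta\,F(w_\theta)
 \ge\sum_{m,n}D\Big(\sum_a\rho^a_{mn}\Big)\ge\bF(W).
\end{equation}
The last step holds because the cross term between $a$ and $a'$ is
\[
 \sum_S\iint\frac{\big|\sum_{n\in S}w^a_n(r)\bar w^{a'}_n(r')\big|^2}
 {|r-r'|}\ge0 .
\]

For general $\bG$, choose finitely generated subgroups
$\bG_j\supset\Gamma$ that increase to $\bG$. Let $\mathbb{E}_j$ be the
average over the characters $\tau$ that are trivial on $\bG_j$. Then
$W_j(\omega)=\mathbb{E}_jW(\omega\tau)$ is a generalized row on $\bG_j$.
It retains exactly the profiles of $W$ that lie in $\bG_j$. Applying
(\ref{eq:fold}) to $W_j$ shows that $\bF(W)\le\Fm$ for every generalized
row.

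\subsection{Limit of a maximizing sequence}

Let $w^{(i)}$ be Wannier bases with $F(w^{(i)})\to\Fm$, and take all
limits along a fixed free ultrafilter. Let $\Gamma^\infty$ be the group of
sequences $g=(g_i)$ in $\Gamma$, where two sequences are identified if
they agree on a set in the ultrafilter. The constant sequences form a copy
of $\Gamma$. The quotient $\Gamma^\infty/\Gamma$ is torsion free, because
$g_i$ is constant whenever a nonzero multiple of it is.

By Rellich's theorem the limits $w[g]=\lim w^{(i)}[g_i]$ exist in
$L^2(\Omega)$ and in $L^{12/5}(\Omega)$. Testing on finite sets of $g$
gives $\sum_g\|w[g]\|^2\le J$, so only countably many are nonzero. Let
$\bG$ be the group generated by these $g$ and $\Gamma$, and put
$W(\omega)=\sum_g\bar\omega(g)w[g]$.

Convolution with $w^{(i)}[\cdot]$ is a contraction from
$\ell^2(\Gamma;\mathbb{C}^J)$ to $\ell^2(\Gamma;\fh)$. This property can
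be tested on finitely many sites, so it passes to the limit on $\bG$.
Hence $W(\omega)$ is a contraction almost everywhere. Each profile is a
weak limit of translates of $w^{(i)}$ and therefore lies in $\cH^J$. It
follows that $W(\omega)$ has range in $\Ran P(k(\omega))$, so $W$ is a
generalized row.

Fix $b>0$ and restrict $w^{(i)}$ to $\lceil J/b^2\rceil$ cells, chosen to
include all those with $\|w^{(i)}[R]\|>b$. By (\ref{eq:vanish}) this
changes $F$ by $O(b^{1/6})$. Any two of these cells either keep a fixed
relative position or move infinitely far apart, in which case their
interaction tends to zero. The restricted energy therefore converges to a
sum of energies of restricted profiles, one from each coset that occurs.
The integrand in (\ref{eq:F}) is nonnegative, so this sum is at most
$\bF(W)$. Letting $b\to0$, we obtain $\bF(W)=\Fm$.

We now replace $W$ by its polar factor. It is then an isometric maximizer
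of $\bF$, and (\ref{eq:EL})--(\ref{eq:stab}) hold.

\subsection{A lower bound on the multiplier}

We claim that for every bounded $f(\omega)\ge0$,
\begin{equation}\label{eq:nondeg}
 \Big(\int d\omega\,f\Big)^2\le C_W\int d\omega\,\lambda f^2 .
\end{equation}
Since $W$ is isometric, $\sum_{g\in\bG/\Gamma}\int\rho^g=1$. We can thus
choose $\ell$ and finitely many $g_l$ in distinct cosets such that the
matrices $N_l=\int_{|r|<\ell}\rho^{g_l}$ satisfy $\sum_lN_l\ge1/4$. By
(\ref{eq:Vlow}),
\begin{equation}\label{eq:test}
 \bra z,zV\ket\ge c_W\sum_l\big\|z[g_l]N_l^{1/2}\big\|^2 .
\end{equation}

The unit vectors of all the spaces $\Ran P(k)$ lie in one compact subset
of $\fh$. Hence there is a finite-rank projector $Q$ with
$\|Q\psi\|\ge1/2$ for each such vector $\psi$. Let $e(\omega)$ be a
measurable unit eigenvector of $\Lambda$ with eigenvalue $\lambda$. The
collection
\[
 \xi(\omega)=\big(i\omega(g_l)\,QWee^\dagger N_l^{1/2}\big)_l
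\]
is a vector of length at least $1/4$ in a real Euclidean space of some
finite dimension $d'$. One of its coordinates, say $\xi_1$, must satisfy
$\int f|\xi_1|\ge\int f/(4d')$.

Take $\phi=f\operatorname{sgn}\xi_1$ in (\ref{eq:stab}). The right side of
(\ref{eq:test}) is then at least
$c_W|\int\phi\,\xi|^2\ge c_W(\int f)^2/(4d')^2$. This proves
(\ref{eq:nondeg}).

\subsection{Reduction to a finitely generated lattice}

Let $\tau$ be trivial on $\bG_j$. Then $W(\omega\tau)$ is again an
isometry onto $\Ran P(k(\omega))$, with profiles $\bar\tau(g)w^g$. For
$Z_\tau(\omega)=W(\omega\tau)-W(\omega)$, Eq.~(\ref{eq:ident}) reads
\[
 \int d\omega\,\Tr Z_\tau\Lambda Z_\tau^\dagger
 =2\sum_{g\in\bG/\Gamma}\big(1-\re\tau(g)\big)F(w^g).
\]
The average $\mathbb{E}_j\tau(g)$ is $1$ for $g\in\bG_j$ and $0$
otherwise. Put $t_j=\|W-W_j\|_1$. Applying (\ref{eq:nondeg}) with
$f=\|Z_\tau\|$, we get
\begin{equation}
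 t_j^2\le\mathbb{E}_j\|Z_\tau\|_1^2\le2C_W\,\bF(W-W_j).
\end{equation}

Every coefficient of $W-W_j$ has norm at most $t_j$. Also
$\|W-W_j\|_2^2\le Ct_j$, because $W-W_j$ is bounded. Summing
(\ref{eq:vanish}) over the profiles gives
\begin{equation}
 \bF(W-W_j)\le Ct_j^{2/3}\|W-W_j\|_2^{10/3}\le Ct_j^{7/3}.
\end{equation}
Thus $t_j^2\le2CC_Wt_j^{7/3}$. Since $t_j\to0$, we must have $t_j=0$ for
large $j$.

So $W$ is a generalized row on a finitely generated group, with
$\bF(W)=\Fm$. By (\ref{eq:fold}), some admissible $w_\theta$ has
$F(w_\theta)=\Fm$. Its polar factor is an optimal Wannier basis. This
completes the proof of Theorem 2. $\square$

\section{\label{sec:loc}Localization of the optimal functions}

For an isolated group of bands, $P(k)$ is real analytic.\cite{PP13} Then
$Y$ and $\lambda$ are continuous, and $\lambda$ decides the decay.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $P(k)$ be real analytic,
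and let $w$ be an optimal basis. The following are equivalent:}

\emph{(a) $\int|r|^p|w(r)|^2d^3r<\infty$ for some $p>3$;}

\emph{(b) $\lambda(k)>0$ for all $k$;}

\emph{(c) $\|w[R]\|\le C_We^{-\alpha|R|}$ for some $\alpha>0$.}

\medskip
\emph{Proof.} Clearly (c) implies (a).

Assume (a). Then $W\in H^{p/2}(B)$ is continuous. Equation (\ref{eq:Vup})
gives $\|V(r)\|\le C_W/(1+|r|)$, so $\hat G\in H^{p/2+1}(B)$. Hence $Y$ is
continuously differentiable.

Suppose that $Y(k_0)e=0$ for a unit vector $e$. The function
$e^\dagger\Lambda(k)e=\re\bra W(k)e,Y(k)e\ket$ is differentiable at $k_0$,
since $W$ is continuous and $Ye$ vanishes there. It is nonnegative and
vanishes at $k_0$, so it is $o(|k-k_0|)$.

In (\ref{eq:stab}) take this constant $e$, and let $\phi$ be the indicator
function of $|k-k_0|<s$. The right side is $o(s^4)$. For small $s$, the
continuity of $W$ gives $\|z[R]\|\ge cs^3$ whenever $|R|\le1/(2s)$. Since
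$\int\rho=1$, Eq.~(\ref{eq:Vlow}) gives $V(r)\ge c_W/(1+|r|)$. The left
side of (\ref{eq:stab}) is therefore at least
\[
 c_W\sum_{|R|\le1/(2s)}\frac{s^6}{1+|R|},
\]
which is of order $s^4$. This contradiction proves (b). It is here that
the long range of the Coulomb interaction is used.

Assume (b). Then $W=\Phi(Y)$ with $\Phi(Y)=Y(Y^\dagger Y)^{-1/2}$, and
$\Phi$ is smooth near the compact set $Y(B)$. By (\ref{eq:Vup}) we can
write $V=V_1+V_2$, where $V_1$ is supported in finitely many cells and
$\|V_2\|_\infty\le\epsilon$. Let $\partial_hW=W(\cdot+h)-W$. The
difference $\partial_h\hat G$ is the transform of the row with cells
$(e^{-ih\cdot R}-1)(wV)[R]$. For small $h$ it follows that
\begin{align*}
 \|\partial_hW\|_2&\le C_W\big(|h|+\|\partial_h\hat G\|_2\big)\\
 &\le C_{W,\epsilon}|h|+C_W\epsilon\|\partial_hW\|_2 .
\end{align*}
Taking $\epsilon$ small gives $W\in H^1(B)$, that is, $|r|w\in L^2$. Now
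(\ref{eq:Vup}) gives $\|V(r)\|\le C_W/(1+|r|)$, so $\hat G$ and $Y$ belong
to $H^2(B)$.

In three dimensions $H^2(B)$ is a Banach algebra of continuous functions
and is closed under inversion. By the holomorphic functional calculus,
$\Phi$ is a real-analytic map into $H^2$ on an $H^2$ neighborhood of $Y$.
In particular $W\in H^2(B)$.

To obtain analyticity, we treat a shift of $k$ as a parameter, following
the method of Ref.~\onlinecite{Angenent90}. Let $\hat G_1$ be the
transform of $wV_1$, which is a trigonometric polynomial. Let
$\mathcal{V}Z$ be the transform of $zV_2$. The operator $\mathcal{V}$
commutes with shifts of $k$ and has norm at most $C\epsilon$ on $H^2$.
Hence $Z=W(\cdot+h)$ solves
\begin{equation}
 Z=\Phi\Big(P(\cdot+h)\big[\hat G_1(\cdot+h)+\mathcal{V}Z\big]\Big).
\end{equation}
The right side is real analytic in $(h,Z)\in\mathbb{R}^3\times H^2$ near
$(0,W)$. Its $Z$ derivative there has norm at most $C_W\epsilon$, with
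$C_W$ independent of $\epsilon$. For small $\epsilon$, the analytic
implicit function theorem gives a locally unique solution that is analytic
in $h$.

The map $h\mapsto W(\cdot+h)$ is continuous in $H^2$, so it is this
solution. Evaluating at any point $k$ shows that $W$ is real analytic on
$B$. Its Fourier coefficients decay exponentially, which is (c).
$\square$

\section{\label{sec:atomic}Comparison with the atomic limit}

If the orbitals on different sites do not overlap and each site forms one
shell, then $\Delta=0$ and $\Lambda(k)=K(k)=\Lambda_0$. The positivity of
$\Lambda$ survives when $\Delta$ is small.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $P(k)$ be real analytic,
with $\|P(k)-P(k')\|\le L|k-k'|$ and $L\ge1$. There is a constant $c_0>0$,
depending only on the lattice, $J$, and $A$, with the following property.
If some Wannier basis has $\Delta\le c_0L^{-14}$, then every optimal basis
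decays exponentially.}

\medskip
\emph{Proof.} An optimal basis $W$ obeys the same bound on $\Delta$. Since
$x$ ranges over a bounded cell,
\begin{align}\label{eq:transport}
 W(k-q)M(k,q)&=P(k-q)e^{-iq\cdot x}W(k)\nonumber\\
 &=W(k)+O(L|q|).
\end{align}
For a unit vector $e$ and $|q|\le c/L$ we thus have $\|M(k,q)e\|\ge1/2$.
Hence $K(k)\ge2\kappa$ with $\kappa=c/L$. Theorem 1(b) then gives
$\Lambda_0\ge\kappa$ if $c_0$ is small.

By (\ref{eq:Ghat}), $\Lambda(k)=\int d^3q\,vM^\dagger M_0$. The
Cauchy-Schwarz inequality gives
$\|\Lambda(k)-\Lambda_0\|\le\sqrt{F\Delta(k)}$, and $F\le C$. By
Chebyshev's inequality, $\lambda(k)\ge\kappa/2$ outside a set of measure
$CL^2\Delta$.

It remains to reach every point $k_0$. Put
$m(h)=\|M(\cdot,h)-M_0(h)\|_2$. Equation (\ref{eq:Delta}) gives
$\int_{|h|<s}m(h)^2d^3h\le Cs^2\Delta$. So $m(h)\le s$ on the ball
$|h|<s$, except on a set of measure $C\Delta$. If $s$ is small and
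$L^2\Delta\le cs^3$, the two exceptional sets do not fill this ball. There
is then an $h$ with
\[
 |h|<s,\qquad m(h)\le s,\qquad\lambda(k_0-h)\ge\kappa/2 .
\]

For this $h$, Eq.~(\ref{eq:transport}) gives
$\|W-W(\cdot-h)M_0(h)\|_2\le CLs$. Both $W$ and $W(\cdot-h)$ are
isometries, so $M_0(h)$ lies within $CLs$ of a shell-diagonal unitary
matrix $T$. The row with transform $W(\cdot-h)T$ produces
$\hat G(\cdot-h)T$. From (\ref{eq:holder}) and the Lipschitz bound on $P$
we obtain
\[
 \|Y(k_0)-Y(k_0-h)T\|\le C(Ls)^{1/3}.
\]
Therefore $\lambda(k_0)\ge\kappa/2-C(Ls)^{1/3}$. This is positive for
$s=c'L^{-4}$ with $c'$ small, and the requirement $L^2\Delta\le cs^3$ then
holds for small $c_0$. Theorem 3 completes the proof. $\square$

\medskip
The hypothesis may be checked in any basis, including the MV basis.
Conversely, bands with a nonzero Chern number have no exponentially
localized basis.\cite{MPPT18} For them $\Delta>c_0L^{-14}$ in every basis.

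\section{\label{sec:mv}Comparison with maximally localized Wannier
functions}

Since $F+\Delta$ is fixed, optimization can raise $F$ by at most the value
of $\Delta$ in the MV basis. A small gain, as found in
Ref.~\onlinecite{MA08}, is therefore to be expected when that value is
small. In general the two criteria disagree, even for one band.

Take $\Gamma=\mathbb{Z}^3$ and $J=1$, so that $F=U$. Let $\varphi_1$ and
$\varphi_2$ be smooth, real, normalized orbitals with disjoint supports
inside $\Omega$. Let $u_R$ be the Coulomb energy between $\varphi_1^2$ and
its translate by $R$. Consider the bands spanned by
\begin{align}
 \psi_t(k)&=\sqrt{1-t}\,\varphi_1+\sqrt t\,e^{it^{-2}\sin k_1}\varphi_2,
 \label{eq:ex1}\\
 \psi_\eta(k)&=\frac{a(k)\varphi_1+\eta\varphi_2}
 {\sqrt{|a(k)|^2+\eta^2}},\label{eq:ex2}
\end{align}
where $0<t<1$, $\eta>0$, and $a(k)=1+e^{ik_1}+e^{ik_2}$.

Both gauges are analytic and satisfy $\psi(-k)=\overline{\psi(k)}$. Both
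bands are thus topologically trivial and have real, exponentially
localized Wannier functions. The constant $A$ is independent of $t$ and
$\eta$. The band (\ref{eq:ex2}) is the isolated lower band of the real,
finite-range, two-orbital Hamiltonian $(|a|^2+\eta^2)(1-P(k))$.

\medskip\noindent\textbf{Theorem 5.} \emph{(a) For the band
(\ref{eq:ex1}), $\Fm\ge(1-t)^2u_0$, whereas every MV function has
$U\le Ct^{2/9}$.}

\emph{(b) For the band (\ref{eq:ex2}) and all sufficiently small $\eta$,
every Wannier function of maximal $U$ has
$\int|r|^2|w|^2d^3r=\infty$.}

\medskip
\emph{Proof of (a).} In the gauge $\psi_t$ the density is at least
$(1-t)\varphi_1^2$, which gives the bound on $\Fm$.

For one band, the spread is a gauge-independent term plus the variance
over $B$ of the Berry connection.\cite{MV97} For $W=e^{i\vartheta}\psi_t$
this connection is a constant vector minus
$\nabla(\vartheta+t^{-1}\sin k_1)$. Up to a translation and a constant
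phase, the MV gauge is therefore $e^{-it^{-1}\sin k_1}\psi_t$.

The coefficients of $\varphi_1$ in this gauge are bounded by Bessel
functions of argument $1/t$. By van der Corput's lemma they are
$O(t^{1/3})$, uniformly in the order. The $\varphi_2$ component has norm
$\sqrt t$. Equation (\ref{eq:vanish}) with $b=Ct^{1/3}$ gives
$U\le Ct^{2/9}$.

\emph{Proof of (b).} Let $\eta\to0$, and let $\alpha_R$ be the
coefficients of the translates of $\varphi_1$ in $w$. In every gauge the
$\varphi_2$ component has squared norm
$\int dk\,\eta^2/(|a|^2+\eta^2)\to0$. Hence, uniformly over the gauges,
\[
 F=\sum_{R,R'}|\alpha_R|^2|\alpha_{R'}|^2u_{R-R'}+o(1),\quad
 \sum_R|\alpha_R|^2\to1 .
\]
The gauge $(\bar a/|a|)\psi_\eta$ tends to $\varphi_1$ in $L^2(B)$, so
$\Fm\ge u_0-o(1)$. On the other hand $\sup_{R\ne0}u_R<u_0$, by the strict
Cauchy-Schwarz inequality for $D$ and the decay of $u_R$. An optimal
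function must therefore have $\sum_R|\alpha_R|^4\to1$. After a translation
and a change of phase, $W\to\varphi_1$ in $L^2(B)$.

By (\ref{eq:holder}), $\bra\varphi_1,\hat G(k)\ket\to u_0$ uniformly in
$k$, and $\hat G$ stays bounded. The continuous function
\[
 g(k)=\bar a(k)\bra\varphi_1,\hat G(k)\ket
 +\eta\bra\varphi_2,\hat G(k)\ket
\]
thus tends uniformly to $u_0\bar a$. Write $W=\chi\psi_\eta$ with
$|\chi|=1$. Equation (\ref{eq:EL}) gives $\chi=g/|g|$ almost everywhere on
the set where $g\ne0$.

The function $a$ has a simple zero at $(k_1,k_2)=(2\pi/3,-2\pi/3)$. Fix a
small annulus around this point. For small $\eta$ and every $k_3$, $g$ has
no zero on the annulus and winds once around it.

If $w$ had finite spread, then $\chi=\bra\psi_\eta,W\ket$ would belong to
$H^1(B)$. On a simply connected domain, every unimodular $H^1$ function
can be written as $e^{i\vartheta}$ with $\vartheta$ real and in
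$H^1$.\cite{BBM00} Apply this to a solid cylinder around the zero line
whose cross section contains the annulus. The winding number of $\chi$
would vanish on almost every circle of the annulus, a contradiction.
$\square$

\section{\label{sec:discussion}Discussion and conclusion}

The on-site explanation of the HFA band shift holds beyond the atomic
limit, with an error controlled by $\Delta$ and by the departure of the
occupations from integers. The basis that minimizes $\Delta$ always
exists. This is so even when $P(k)$ jumps across a surface in the zone. In
that case every basis has infinite spread, since $P=WW^\dagger$ is not in
$H^1(B)$.

For isolated bands, the positivity of one continuous function
$\lambda(k)$ decides whether the optimal basis decays exponentially.
Trivial topology does not ensure this. In Theorem 5(b) the Coulomb energy
prefers a gauge with vortex lines although an analytic gauge is available.

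The results have several limits. They do not improve the agreement of the
unscreened HFA with experiment. Reference~\onlinecite{SCA2} does not
tabulate the intersite exchange integrals, so we cannot give $\Delta$ for
Fe, Co, Ni, or Cu. Theorems 1 and 2 apply to the bands of these metals,
but Theorems 3 and 4 require an isolated group, and we have not evaluated
$c_0$. The examples of Theorem 5 are tight-binding bands. We also leave
open whether finite spread alone forces an optimal basis to decay
exponentially.

Screening is the natural next step. The proof of Theorem 2 uses only that
the interaction is lattice periodic and positive definite, is bounded
above by a multiple of $1/|r-r'|$, and has a positive lower bound on
bounded sets. It therefore applies unchanged to a Yukawa interaction. The
implication from (a) to (b) in Theorem 3 relies on the Coulomb tail and
would need a different argument.

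\end{document}
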